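\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\diam}{\operatorname{diam}}

\title{Self-avoiding walk on Sierpi\'nski carpets with a large hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-avoiding walk on the pre-Sierpi\'nski carpet obtained by repeatedly removing the central $(L-2)\times(L-2)$ block from an $L\times L$ square. This fractal is infinitely ramified, yet we solve the model exactly for every sufficiently large $L$. The mean-square displacement of the uniform $n$-step walk is $n^{2\nu}$ up to powers of $\log n$. Here $\nu=\log L/\log\lambda<1$, and $\lambda$ is an eigenvalue of an explicit polynomial map in four variables at a fixed point. The critical walk has a scaling limit, which is almost surely self-avoiding and has Hausdorff dimension $1/\nu>1$. The reason is that, at large scales, the walk confines itself to a finitely ramified part of the carpet.
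\end{abstract}

\section{Introduction}

This paper determines the displacement exponent and the scaling limit of the self-avoiding walk on a family of pre-Sierpi\'nski carpets.

The two basic problems about self-avoiding walks are to find how far an $n$-step walk travels and to describe its shape at large scales \cite{MS}. In low dimensions few cases are settled. The diameter exponent $3/4$ on the honeycomb lattice is the subject of a recent preprint \cite{OAI}, and most other solved examples are fractals. Dhar \cite{Dhar} wrote down exact recursions on fractal lattices. On pre-Sierpi\'nski gaskets, the exponent and the scaling limit were obtained in \cite{HHK1,HH,HK,HHK2,HT}. The corresponding results for the loop-erased walk are due to Hattori and Mizuno \cite{HM} and to Shinoda, Teufl and Wagner \cite{STW}. Qiu and Wang \cite{QW} recently proved that the connective constant exists on all nested fractal graphs.

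These works on fractals all rest on finite ramification: a block of any size meets the rest of the graph in a bounded number of points, so finitely many generating functions satisfy a closed recursion. On a carpet the number of such points is unbounded. Brownian motion on carpets \cite{BB} and the scaling limit of the loop-erased walk on planar carpets \cite{Cao} were constructed by potential theory, which is not available for the self-avoiding walk. For that walk there are approximate and numerical studies, such as \cite{Tag,OPR}. To our knowledge, neither its exponent nor its scaling limit has been established on any infinitely ramified fractal.

We obtain both for the carpet whose generator is the outer frame of an $L\times L$ square, for all sufficiently large $L$ (Theorems~\ref{t:disp} and~\ref{t:limit}). The exponent is $\nu=\log L/\log\lambda$, where $\lambda$ is an algebraic number determined by the map \eqref{e:F}. As $L\to\infty$, we have $\lambda=L+\kappa+o(1)$ with $\kappa\approx0.97$.

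Where two frames touch they form a wall of double thickness, and the critical walk strongly prefers such walls. At scale $L^k$, crossing a single wall, or crossing a double wall twice, has weight at most $\exp(-(L/3)^k)$. Moreover, a crossing of a double wall forgets how it entered, up to an error of the same size. Four generating functions therefore satisfy a closed recursion up to doubly exponentially small errors.

Several of our tools have familiar sources. The loss of memory along a wall is in the spirit of the renewal theory of bridges \cite{MS}, and we prove it by the tail-swapping involution known from determinant identities. Norm estimates for glued tensors are used for rigorous renormalization in \cite{KR}. The critical point is located by a shooting argument, as in \cite{BS}. The reflection in Section~\ref{s:end} is modelled on \cite{HK}, and the use of a branching process for the limit follows \cite{HH,HM}.

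Section 2 sets up the model, proves the recursion and finds its critical trajectory. Section 3 treats the displacement, and Section 4 the scaling limit.

\section{Paths on the pre-Sierpi\'nski carpets}

\subsection{The pre-Sierpi\'nski carpets.}

Fix an integer $L\ge5$. We identify $(i,j)\in\mathbb Z^2$ with the \textbf{cell} $[i,i+1]\times[j,j+1]$, located at its centre. Two cells are adjacent if they share a side. The \textbf{pre-carpet} $G$ consists of the cells $(i,j)$ such that, for every $k\ge0$,
\[
\lfloor i/L^k\rfloor \ \text{ or }\ \lfloor j/L^k\rfloor\ \text{ is congruent to $0$ or $-1$ modulo $L$.}
\]
It extends into all four quadrants. Let $O$ be the cell $(0,0)$, and let $Q_k$ be the part of $G$ in $[0,L^k]^2$. Each square of the grid $L^k\mathbb Z^2$ is either empty or carries a translate of $Q_k$, and the non-empty squares again form the pattern $G$.

A \textbf{level-$k$ region} is any union of translates of $Q_k$ by vectors in $L^k\mathbb Z^2$. A level-$(k+1)$ region is also a level-$k$ region. Besides $G$, we use the region $R_k$ formed by $Q_k$ and its mirror image in the horizontal axis.

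Put $r_k=1+L+\dots+L^{k-1}$, and cut a level-$k$ region along the lines at distance $r_k$ from the grid lines. The cells in the square of side $2r_k$ around a grid vertex form a \textbf{junction}. The cells in the rectangle between two neighbouring such squares form a \textbf{wall}, whose \textbf{axis} is the grid edge. The remaining squares lie in holes. Junctions and walls are the level-$k$ \textbf{pieces}.

Edges between different pieces always join a wall to one of its two end junctions, and those at one end form an \textbf{interface}. All $k$ digits of $r_k$ in base $L$ equal $1$, so an interface has at most $2^k$ edges.

A piece is determined by which of the adjacent grid squares are non-empty. A wall is \textbf{double} or \textbf{single} according as there are two or one. A junction is \textbf{full} if there are four and \textbf{bent} if there are three. Any other junction has at most one double wall. We write $J_k$ and $H_k$ for the junctions at the origin in $G$ and in $R_k$, respectively.

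Since $r_{k+1}=L^k+r_k$, the pieces are nested. Measure lengths in units of $L^k$. The level-$(k+1)$ junction at the origin consists of the level-$k$ junctions at $(i,j)$, $|i|,|j|\le1$, and the walls between them. The level-$(k+1)$ wall from $(0,0)$ to $(L,0)$ consists of the level-$k$ junctions at $(i,j)$, $2\le i\le L-2$, $|j|\le1$, and all walls incident to them. Its horizontal walls are grouped by horizontal position into $L-2$ \textbf{sections}.

The level-$k$ double walls inside a level-$(k+1)$ piece are arranged as follows.
\begin{itemize}
\item In a full junction they form the grid with $3\times3$ vertices. Its four corners are bent and its other five vertices are full. The outgoing double walls start at the midpoints of the sides.
\item In a bent junction they form, apart from dead ends, a square whose vertices are alternately bent and full. The outgoing double walls start at the two full vertices.
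\item In $H_{k+1}$ they form, apart from dead ends, a straight path from $H_k$ through one full junction.
\item In a double wall they form a straight line through $L-3$ full junctions, with dead-end rungs attached. In a single wall only rungs occur.
\end{itemize}

\subsection{Generating functions.}

Let $P$ be a union of pieces. Its \textbf{ports} are the edges of the region that leave $P$. A \textbf{configuration} in $P$ is a family of disjoint self-avoiding paths in $P$, called \textbf{strands}, each prolonged at its two ends by two distinct ports. Its weight is $z^{\text{number of cells}}$, and its \textbf{pattern} is the resulting pairing of the used ports. We may declare a cell to be a \textbf{source}; it then receives an extra port that has to be used.

Let $Z_P$ be the vector, indexed by patterns, of total weights. We use the $\ell^1$ norm $\|\cdot\|$ on such vectors. Patterns of disjoint sets can be \textbf{glued}. The result is $0$ if they disagree on a common edge or create a cycle, and is the induced pattern otherwise. Extended multilinearly, gluing is associative, is submultiplicative for $\|\cdot\|$, and produces $Z_{P\cup P'}$ from $Z_P$ and $Z_{P'}$.

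Consider a wall, and write $W$ for its vector. A \textbf{through-strand} joins its two interfaces, and a walk \textbf{crosses} the wall if it contains a through-strand. A \textbf{half pattern} is a pairing of some edges of one interface, in which one edge may be paired with an extra symbol, the \textbf{tail}. A pattern with $j\in\{0,1\}$ through-strands is a pair $(\alpha,\alpha')$ of half patterns with $j$ tails each. Denote its weight by $W^j(\alpha,\alpha')$. This is symmetric in $\alpha,\alpha'$.

For a double wall, two half patterns use only one edge and have that edge next to the axis. Let $\ell$ be the linear functional that adds these two coefficients. Define
\[
v=W^0(\cdot,\emptyset),\qquad S=(\ell\otimes\ell)W^1,\qquad u=S^{-1/2}(\mathrm{id}\otimes\ell)W^1,\qquad E=W-v\otimes v-u\otimes u .
\]
For a single wall, define $v$ and $E$ in the same way with $u=0$. We add a subscript $k$ to indicate the level. We allow complex $z$; the choice of the square root will not matter. Note that $v(\emptyset)=1$ and $\ell(u)=S^{1/2}$, and that for a double wall $u$ and $v$ are invariant under reflection in the axis.

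To \textbf{cap} an interface of a junction is to glue on either $u$ or $v$. We call the interface \textbf{occupied} in the first case and \textbf{vacant} in the second. Capping all interfaces leaves a linear combination of pairings of the tails. This is $1$ if all interfaces are vacant, because cycles are forbidden, and $0$ if an odd number are occupied. The other cases define four numbers $x_k=(a_k,b_k,c_k,d_k)$:
\begin{itemize}
\item $a_k$ for a full junction with two opposite interfaces occupied;
\item $b_k$ for a full junction with two adjacent interfaces occupied;
\item $c_k$ for each of the two non-crossing pairings of a full junction with all interfaces occupied (the crossing pairing has weight $0$ by planarity);
\item $d_k$ for a bent junction with both double interfaces occupied.
\end{itemize}
We also define $\sigma_k$ as the square of the weight of $H_k$, with a source at $O$ and its double interface occupied.

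Finally, a level-$k$ \textbf{bridge} is a self-avoiding path in $R_k$ from $O$ to the cell $(L^k-1,0)$. Let $\beta_k(z)$ be the total weight of the bridges.

\subsection{Recursion relations.}

Suppose that every $E$ vanished. We would then be counting cycle-free systems of paths along double walls, with vertex weights $a,b,c,d$.

In the $3\times3$ grid, the set of corners used determines the occupied edges by parity. It only remains to choose a pairing at each vertex of degree four. Running through the $16$ sets of corners, and through the two paths in the bent junction, gives
\begin{align*}
\Phi_a&=a^3+4ab^3d+(2ab^2+2ab^4+4ab^2c^2)d^2+4ab^3cd^3+2a^3c^2d^4,\\
\Phi_b&=a^2b+(b^2+2a^2b^2+a^2b^2c)d+(b^5+2a^2b^3+2b^3c)d^2\\
&\qquad+(a^2b^2+2a^2b^2c+3b^2c^3)d^3+2a^2bc^2d^4,\\
\Phi_c&=a^4c+2a^2b^3d+(b^4+4a^2b^2c)d^2+6b^3c^2d^3+8c^5d^4,\\
\Phi_d&=(a^2+b^2)d .
\end{align*}
Each occupied wall contributes $a^{L-3}$, shared between its two ends. We are thus led to the map
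\begin{equation}\label{e:F}
F(a,b,c,d)=\big(a^{L-3}\Phi_a,\ a^{L-3}\Phi_b,\ a^{2(L-3)}\Phi_c,\ a^{L-3}\Phi_d\big).
\end{equation}

Put
\[
K_k=L^{p^{k-1}},\qquad \varepsilon_k=\exp(-(L/3)^k),\qquad e_k=\varepsilon_k^{1/2},
\]
and consider the following conditions on $z\in\mathbb C$.
\begin{itemize}
\item[(I$_k$)] $|S_k|^{-1}$ and the norms of $u$, $v$ and $Z_J$ are at most $K_k$, where $J$ is any level-$k$ junction or $H_k$ with its source. Moreover $\|E\|\le\varepsilon_k$ for both kinds of wall.
\item[(II$_k$)] $K_k^{-1}\le|a_k|^L\le3$, and $|b_k|,\ 2|c_k|,\ |d_k|\le1$.
\end{itemize}

\begin{prp}\label{p:rec}
There is an absolute constant $p\ge4$ with the following property for all sufficiently large $L$, all $k\ge1$ and all $z$. Conditions {\rm(I$_k$)} and {\rm(II$_k$)} imply {\rm(I$_{k+1}$)}, and each of
\[
x_{k+1}-F(x_k),\qquad S_{k+1}-a_k^{L-3}S_k,\qquad \sigma_{k+1}-a_k^{L-1}\sigma_k
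\]
has size at most $e_k$.
\end{prp}

\begin{proof}
Write $K,\varepsilon,a$ for $K_k,\varepsilon_k,a_k$. Constants $C$ are absolute and do not depend on $p$. Once $p$ is fixed, $K^C\varepsilon\le\varepsilon^{1/2}$ holds for large $L$, uniformly in $k$. Note also that $L\le K$.

\emph{Step 1: expansion of a wall.}
Let $W$ be the vector of a level-$(k+1)$ wall, and let $\cB$ be a set of level-$k$ walls in it. Define $W[\cB]$ by gluing the level-$k$ pieces, using $E$ for the walls in $\cB$ and $v\otimes v+u\otimes u$ for the others. Then $W=\sum_\cB W[\cB]$. We claim that
\begin{equation}\label{e:B}
\|W[\cB]\|\le K^C(K^C\varepsilon)^{|\cB|}.
\end{equation}

Expand further by declaring each wall outside $\cB$ vacant or occupied. Call a junction irregular if it touches a wall of $\cB$. There are at most $2|\cB|$ irregular junctions, and each has norm at most $K^4$ together with its caps. The caps at the two outer interfaces contribute at most $K^6$.

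The other junctions are completely capped. By (II$_k$), the product of their norms is at most $\max(1,|a|)^L\le3$. It vanishes unless each of them meets an even number of occupied walls. The double walls form a forest, so the occupied set is then determined by its parities at the irregular junctions and the two outer ends. Hence there are at most $2^{2|\cB|+2}$ non-zero terms, and \eqref{e:B} follows.

There are at most $5L$ level-$k$ walls, so the terms with $\cB\ne\emptyset$ sum to $O(K^C\varepsilon)$. In $W[\emptyset]$ all rungs are vacant. Therefore
\begin{equation}\label{e:W}
W=\tilde v\otimes\tilde v+a^{L-3}\,\tilde u\otimes\tilde u+O(K^C\varepsilon).
\end{equation}
Here $\tilde v$ is the product of the vectors $v$ of the level-$k$ interfaces that make up the level-$(k+1)$ interface. For a double wall, $\tilde u$ is the same product with $u$ in the middle; for a single wall, $\tilde u=0$.

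Since $\tilde v(\emptyset)=1$ and $\ell(\tilde u)=S_k^{1/2}$, we obtain $S_{k+1}=a^{L-3}S_k+O(K^C\varepsilon)$. Hence $|S_{k+1}|\ge K^{-3}$, and
\begin{equation}\label{e:uv}
v_{k+1}=\tilde v+O(K^C\varepsilon),\qquad u_{k+1}=\pm a^{(L-3)/2}\tilde u+O(K^C\varepsilon).
\end{equation}

\emph{Step 2: the new error.}
Suppose that some section contains no wall of $\cB$. This section is crossed either not at all or once, and the parts on its two sides are glued separately. Thus $W[\cB]$ has no component with two or more through-strands, and none with one if the wall is single. For $j=0,1$, its component with $j$ through-strands has the form $f\otimes g$, where $f$ depends only on the part of $\cB$ to the left of the section and $g$ only on the part to the right.

By \eqref{e:B}, the components of $W$ with two or more through-strands, or with one in a single wall, therefore have norm at most $K^C(K^C\varepsilon)^{L-2}$. For the remaining components consider
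\[
\Delta^j=W^j(\alpha_1,\alpha_2)W^j(\alpha_3,\alpha_4)-W^j(\alpha_1,\alpha_4)W^j(\alpha_3,\alpha_2),
\]
and expand it over pairs $(\cB,\cB')$. If some section avoids both sets, take the leftmost such section and exchange the parts of $\cB$ and $\cB'$ to its right. This is an involution on such pairs, and it turns the first product into the second. So these pairs cancel. All other pairs have $|\cB|+|\cB'|\ge L-2$, whence
\[
\|\Delta^j\|\le K^C(K^C\varepsilon)^{L-2}.
\]
Setting $\alpha_3=\alpha_4=\emptyset$ in $\Delta^0$ gives $W^0-v_{k+1}\otimes v_{k+1}$. Applying $\ell\otimes\ell$ to the variables $\alpha_3,\alpha_4$ of $\Delta^1$ gives $S_{k+1}(W^1-u_{k+1}\otimes u_{k+1})$. Consequently
\[
\|E_{k+1}\|\le K^C(K^C\varepsilon)^{L-2}\le\varepsilon^{L/3}=\varepsilon_{k+1}.
\]

\emph{Step 3: junctions.}
A level-$(k+1)$ junction has at most $21$ level-$k$ pieces, so its norm is at most $K^C$. Choosing $p\ge C$ completes the proof of (I$_{k+1}$).

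Now cap such a junction. Replace the caps by the main terms in \eqref{e:uv}, and drop $E$ from each inner wall. The error is $O(K^C\varepsilon)$. Every level-$k$ junction is then completely capped, so what remains is the count that led to \eqref{e:F}. In $H_{k+1}$ the only surviving path passes straight through one full junction. This gives the factor $(a\cdot a^{(L-3)/2})^2=a^{L-1}$.
\end{proof}

\subsection{The critical trajectory.}

Use the coordinates $a$ and $y=(b/a,c/a^2,d/a)$. Then $F$ takes the form
\[
a'=a^L\Psi(a,y),\qquad y'=T_a(y),
\]
where $\Psi=a^{-3}\Phi_a\ge1$ and $T_a=(\Phi_b/\Phi_a,\Phi_c/\Phi_a^2,\Phi_d/\Phi_a)$. Neither $\Psi$ nor $T_a$ depends on $L$. Put $T=T_1$ and $z_0=(\sqrt5-1)/2$.

The next proposition contains the only numerical computation that the proofs need. We measure the distance between positive triples by
\[
|y-\tilde y|_*=\max\Big(\Big|\log\frac{y^{(1)}}{\tilde y^{(1)}}\Big|,\ \frac15\Big|\log\frac{y^{(2)}}{\tilde y^{(2)}}\Big|,\ \frac12\Big|\log\frac{y^{(3)}}{\tilde y^{(3)}}\Big|\Big).
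\]

\begin{prp}\label{p:T}
Let $U$ be the closed ball of radius $0.005$ around $\bar y=(0.881,\,0.1725,\,0.2277)$. Then $T$ is $0.85$-Lipschitz on $U$ and maps $U$ into its interior. The point $\bar y_1=(3z_0/2,\,5z_0^4/4,\,1/2)$ satisfies $T^6\bar y_1\in\operatorname{int}U$. Moreover $\partial\log\Phi_c/\partial\log c<0.45$ for $a=1$ and $y\in U$.
\end{prp}

\begin{proof}
To within $10^{-4}$, the orbit $\bar y_k=T^{k-1}\bar y_1$ is
\[
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\\hline
&.9271&.8832&.8734&.8761&.8785&.8798&.8804\\
\bar y_k&.1824&.1096&.1449&.1607&.1672&.1700&.1713\\
&.5000&.2658&.2443&.2364&.2324&.2303&.2290
\end{array}
\]
so $\bar y_7\in\operatorname{int}U$. At $a=1$ and $y=\bar y$ we have $(\Phi_a,\Phi_b,\Phi_c)\approx(1.77628,\,1.56494,\,0.54435)$, and $|T\bar y-\bar y|_*<10^{-4}$. To within $10^{-3}$, the Jacobian of $T$ at $\bar y$ in logarithmic coordinates is
\[
\begin{pmatrix}.245&.021&-.003\\-.540&.356&-.257\\-.424&-.009&.473\end{pmatrix}.
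\]
Its rows contribute at most $0.37$, $0.58$ and $0.72$ to the operator norm.

For each polynomial $\Phi$ at $a=1$, the Hessian of $\log\Phi$ in logarithmic coordinates is the covariance of the exponent vector of a monomial chosen in proportion to its value. Its norm is therefore at most the mean of $(\deg_b+5\deg_c+2\deg_d)^2$. At $\bar y$ these means are less than $15,14,34,16$ for $\Phi_a,\Phi_b,\Phi_c,\Phi_d$. The weighted degrees are at most $33$, so on $U$ the means grow by a factor at most $e^{0.33}<1.4$.

The three rows thus change on $U$ by at most $0.007$ times $29$, $64/5$ and $31/2$. This gives the Lipschitz constant $0.85$, and hence $T(U)\subset\operatorname{int}U$. Finally, $\partial\log\Phi_c/\partial\log c$ is less than $0.38$ at $\bar y$ and changes by at most $0.05$ on $U$.
\end{proof}

\begin{prp}\label{p:crit}
Let $L$ be sufficiently large. The map $F$ has exactly one positive fixed point $x_*$ with $a_*^L\in[1/8,2]$ and $y\in U$. There is $z_c=z_0+O(1/L)$ at which {\rm(I$_k$)} and {\rm(II$_k$)} hold for all $k$, $a_k^L\in[1/8,2]$, and $x_k\to x_*$ geometrically fast.
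\end{prp}

\begin{proof}
Constants are still absolute. We first compute level $1$ for $|z-z_0|\le1/L$. A single wall is a path of $L-2$ cells. A double wall is a ladder with $L-2$ rungs, for which
\[
W^1=\begin{pmatrix}z&z^2\\z^2&z\end{pmatrix}^{L-2}.
\]
Put $\omega=(z+z^2)^{L-2}$. Then $S_1=2\omega$ and $u_1=(\omega/2)^{1/2}(1,1)$. The only non-empty half pattern without a tail is a hairpin, of total weight $g-1$, where $g=1+z^2+\dots+z^{2(L-2)}$.

The vector $E$ collects the second eigenvalue $z-z^2$, pairs of overlapping hairpins, two through-strands, and the crossing of a single wall. Hence
\[
\|E\|\le 2|z-z^2|^{L-2}+CL^2|z|^{L-2}\le e^{-L/3},
\]
and (I$_1$) holds. A full junction is a $2\times2$ block, in which a side facing a vacant interface has weight $g$. Listing the paths gives
\begin{gather*}
a_1=\omega gz^2(1+z)^2,\qquad b_1=\tfrac\omega2\,(z+2z^2+z^3+z^3g^2+2z^4g^2),\\
c_1=\tfrac{\omega^2}4z^2(1+2z)^2,\qquad d_1=\tfrac\omega2z(1+z)^2,\qquad \sigma_1=\tfrac\omega2(z+z^2)^2 .
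\end{gather*}
Since $z_0+z_0^2=1$, the ratios $y_1$ tend to $\bar y_1$ as $L\to\infty$, uniformly in $z$. Also $a_1<1/2$ at $z_0-1/L$, and $a_1>2$ at $z_0+1/L$.

Put $U_k=U$ for $k\ge7$. Choose small compact neighbourhoods $U_k$ of $\bar y_k$ for $k\le6$ with $T(U_k)\subset\operatorname{int}U_{k+1}$. We have $\Psi(1,\cdot)<3.6$ on all these sets.

We construct nested closed intervals $I_k$ on which (I$_k$) holds, $y_k\in U_k$ and $a_k^L\in[1/8,2]$, with the values $1/8$ and $2$ taken at the endpoints. The computation above provides $I_1$. On $I_k$ we have $a_k=1+O(1/L)$, so (II$_k$) holds. By Proposition~\ref{p:rec}, (I$_{k+1}$) holds and $y_{k+1}\in U_{k+1}$. Moreover $a_{k+1}<1/2$ at one endpoint and $a_{k+1}>3/2$ at the other. Continuity provides $I_{k+1}$. Take $z_c\in\bigcap_kI_k$.

At $z_c$ put $\Delta_k=|\log(a_{k+1}/a_k)|$ and $\Delta'_k=|y_{k+1}-y_k|_*$. These sequences are bounded. For $k\ge7$ they satisfy
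\[
(L-C)\Delta_k\le\Delta_{k+1}+C\Delta'_k+Ce_k,\qquad \Delta'_{k+1}\le0.9\,\Delta'_k+C\Delta_k+Ce_k .
\]
Iterating the first inequality gives $\Delta_k\le(C/L)\sup_{j\ge k}\Delta'_j+Ce_k$. The second then gives
\[
\sup_{j\ge k+1}\Delta'_j\le0.95\sup_{j\ge k}\Delta'_j+Ce_k .
\]
So $x_k$ converges geometrically, and its limit is a fixed point. The same inequalities, applied to the difference of two fixed points, give uniqueness.
\end{proof}

Define the \textbf{mean matrix}, its largest eigenvalue $\lambda$, and the exponent $\nu$ by
\[
\mathbf M=\Big(\frac{\partial\log F_r}{\partial\log x_{r'}}(x_*)\Big)_{r,r'\in\{a,b,c,d\}},\qquad \nu=\frac{\log L}{\log\lambda}.
\]
The matrix is non-negative, and its first row and column are positive, so it is primitive. The point $x_*$ is an isolated real solution of integer polynomial equations, so $\lambda$ is algebraic.

Let $\mathbf n=(1,1,2,1)^t$. Inspection of the monomials shows that $\mathbf M\mathbf n\ge L\mathbf n$ with strict inequality in the first row. Hence $\lambda>L$.

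Furthermore, $\mathbf M$ differs from the rank-one matrix $(L-3)\,\mathbf n\,(1,0,0,0)$ by a matrix that is bounded as $L\to\infty$. The other eigenvalues are therefore $O(1)$, and $\lambda=L+\kappa+o(1)$. Here $3+\kappa$ is the mean of $\deg_a+\deg_b+2\deg_c+\deg_d$ over the monomials of $\Phi_a$, at $a=1$ and the fixed point of $T$. Numerically, $\kappa\approx0.97$.

From now on $L$ is fixed and sufficiently large. Constants $C$ (large) and $\eta>0$ (small) may depend on $L$ and change from line to line. We often use the fact that
\begin{equation}\label{e:crude}
\exp(Cp^k)\,\varepsilon_k=O(e_k)\qquad\text{for every fixed }C .
\end{equation}
Thus, in gluing boundedly many level-$k$ pieces, dropping all the vectors $E$ costs $O(e_k)$.

\begin{prp}\label{p:lin}
There are $\delta>0$ and a positive vector $m$ with $\mathbf Mm=\lambda m$ such that the following hold uniformly for $z=z_ce^s$ with $s$ in the complex disc $D_k=\{|s|\le\delta\lambda^{-k}\}$.
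\begin{enumerate}
\item[(1)] Conditions {\rm(I$_j$)} and {\rm(II$_j$)} hold for $j\le k$. As $k\to\infty$,
\[
\log x_k(z)-\log x_k(z_c)=s\lambda^k(m+o(1))+O(|s|^2\lambda^{2k}).
\]
\item[(2)] For large $k$, each of $S_k,\sigma_k,\beta_k$ lies between $C^{-k}$ and $C^k$ in modulus, and its logarithm differs from its value at $z_c$ by $O(|s|\lambda^k)$. Moreover $\beta_k/\sigma_k\to1$.
\item[(3)] $\lambda^{-k}\frac{d}{ds}\log\beta_k\big|_{s=0}$ converges to a positive limit.
\end{enumerate}
\end{prp}

\begin{proof}
Put $\xi_k(s)=\log x_k(z)-\log x_k(z_c)$ and $\zeta_k=\log x_k(z_c)-\log x_*$. Use the supremum norm weighted by the positive eigenvector, so that $\|\mathbf M\|=\lambda$. Fix a small $\delta_0$ such that $\|\xi_k\|\le\delta_0$ implies (II$_k$) and $|a_k|^L\ge1/10$.

We show by induction that $\|\xi_k\|\le\delta_0$ on $D_k$. Let $k_0$ be large. For $k\le k_0$ the bound holds by continuity if $\delta$ is small. Let $k_0\le j<k$. The function $\xi_j$ and the error $\log x_{j+1}-\log F(x_j)=O(e_j)$ are analytic on $D_j$. By the Schwarz lemma, on $D_k$,
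\[
\lambda^{k-j-1}\|\xi_{j+1}\|\le\big(1+C\|\zeta_j\|+C\delta_0\lambda^{j-k}\big)\lambda^{k-j}\|\xi_j\|+Ce_j .
\]
Hence
\[
\|\xi_k\|\le C\Big(\sup_{D_{k_0}}\|\xi_{k_0}\|+\sum_{j\ge k_0}e_j\Big),
\]
with $C$ independent of $k_0$ and $\delta$. This is at most $\delta_0$ if we choose first $k_0$ and then $\delta$.

The recursions for $S_k$ and $\sigma_k$ now give $C^{-1}20^{-k}\le|S_k|,|\sigma_k|\le C^k$, so their errors are also relatively tiny. Taking logarithms and summing proves (2) for $S_k$ and $\sigma_k$. Dropping the vectors $E$ in $R_k$ gives $\beta_k=\sigma_k+O(e_k)$, which completes (2). Cauchy's estimate also yields
\begin{equation}\label{e:len}
\frac{d}{ds}\log\beta_k\Big|_{s=0}=(L-1)\sum_{j<k}\xi_{j,a}'(0)+O(1).
\end{equation}
The left side is the mean number of cells of a bridge, so it is at least $L^k$.

Write $\xi'_k=\xi_k'(0)$. Then $\xi_k'=O(\lambda^k)$, and for some $\rho<1$,
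\[
\xi'_{k+1}=\mathbf M\xi'_k+O(\rho^k\|\xi_k'\|+1).
\]
Thus $\lambda^{-k}\xi_k'$ converges to a multiple $m$ of the positive eigenvector.

Suppose that $m=0$. Solve the last recursion backward from infinity in the leading eigendirection, and forward in the complementary invariant subspace. This improves any bound $\xi_k'=O(\Lambda^k)$ with $\Lambda\le\lambda$ to $O(\max(\rho\Lambda,L/2)^k)$. Repeating, we reach $\xi_k'=O((L/2)^k)$, which contradicts \eqref{e:len}. So $m\ne0$, and \eqref{e:len} gives $m>0$ and (3). Taylor's formula on $D_k$ gives (1).
\end{proof}

Let $\cN_n$ be the number of $n$-step self-avoiding walks $w$ on $G$ with $w(0)=O$. Let $\mathbb P_n$ be the uniform measure on them, with expectation $\mathbb E_n$.

\begin{thm}\label{t:disp}
Let $L$ be sufficiently large and $\mu=1/z_c$. There is $C$ such that, for all large $n$:
\begin{enumerate}
\item[(1)] $\exp(-C\log^2n)\le\cN_n\mu^{-n}\le n^C$.
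\item[(2)] With $\mathbb P_n$-probability at least $1-\exp(-\log^2n)$, simultaneously for all $0\le s<t\le n$,
\[
(\log n)^{-C}(t-s)^\nu\le\diam w[s,t]\le(\log n)^C(t-s)^\nu .
\]
\item[(3)] $(\log n)^{-C}n^{2\nu}\le\mathbb E_n\big[\,|w(n)|^2\,\big]\le(\log n)^Cn^{2\nu}$.
\end{enumerate}
\end{thm}

We prove this theorem in the next section.

\section{Displacement of the self-avoiding walks}

Weights are taken at $z_c$ unless another value is stated.

\subsection{The number of walks.}

\begin{lem}\label{l:poly}
For $0<z\le z_c\exp(\delta\lambda^{-k})$, the total weight of all self-avoiding paths in $J_k$ is at most $C^k$.
\end{lem}

\begin{proof}
We may take the largest $z$. Since $J_k$ has at most $C^k$ cells, we may also fix the two endpoints and declare them sources.

For $j\le k$, let $B_j$ be the union of the level-$j$ pieces containing a source, together with the end junctions of any walls among these. Then $B_j\subset B_{j+1}$ and $B_k=J_k$. Every interface of $B_j$ leads from a junction of $B_j$ to a wall outside it. The set $B_{j+1}\setminus B_j$ consists of at most $C$ level-$j$ pieces. Hence $\|Z_{B_{j+1}}\|\le K_j^C\|Z_{B_j}\|$, and so $\|Z_{B_j}\|\le\exp(Cp^j)$.

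Let $N_j$ be the largest norm obtained by capping all interfaces of $B_j$. In a capped $B_{j+1}$, substitute \eqref{e:uv} for the caps, and drop $E$ from the walls outside $B_j$. By \eqref{e:crude} the error is bounded. What remains is a sum of at most $C$ terms, in each of which $B_j$ and all other level-$j$ junctions are completely capped. Therefore $N_{j+1}\le CN_j+C$, and $N_k\le C^k$.

Since $v\ge0$ and $v(\emptyset)=1$, the weight of the paths between the sources inside $J_k$ is at most $N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disp}(1)]
Taking the least $k$ with $r_k>n+1$ in Lemma~\ref{l:poly}, we find that
\begin{equation}\label{e:nC}
\text{the self-avoiding paths within distance $n+1$ of the origin have total weight at most $n^C$.}
\end{equation}
This gives the upper bound.

By Proposition~\ref{p:lin}, the number of cells of a level-$k$ bridge, divided by $\lambda^k$, has mean bounded below and bounded second moment. It therefore lies in $[\eta,C]$ with probability at least $\eta$. So for each large $k$ there is $n_k\in[\eta\lambda^k,C\lambda^k]$ such that the bridges with exactly $n_k$ cells have weight at least $C^{-k}$.

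Write $n+1$ greedily as a sum of numbers $n_k$ and a bounded remainder. Each $n_k$ is used at most $C$ times, and only for $k\le C\log n$. Place the corresponding bridges one after another along the positive horizontal axis, in decreasing order of level, and finish with a straight segment. They occupy disjoint translates of the regions $R_k$, all contained in $G$. The resulting walks have total weight at least $\exp(-C\log^2n)$.
\end{proof}

\subsection{Diameters.}

\begin{lem}\label{l:fast}
Let $j$ be large and $L^i\le2^j$. The through-strands of a level-$(j+i+1)$ wall that have at most $\lambda^j$ cells have total weight at most $C^{j+i}\exp(-\eta L^i)$.
\end{lem}

\begin{proof}
A single wall is a subgraph of a double wall, so we consider the latter. Put $z=z_c\exp(-\delta'\lambda^{-j})$ with $\delta'>0$ small. It suffices to bound the weight of all through-strands at $z$.

We claim that, for suitable fixed $C$ and $\eta$ and all $0\le l\le i$,
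\[
a_{j+l}\ge2\exp(-CL^l),\qquad x_{j+l}\le\exp(-\eta(L^l+1))\,x_* .
\]
For $l=0$ this is Proposition~\ref{p:lin}. Since $L^l\le2^j$, these bounds imply (II$_{j+l}$), and $e_{j+l}$ is negligible compared with $\exp(-CL^{l+1})$. We have $F_a\ge a^L$, and every monomial of $F$ has degree at least $L$. So Proposition~\ref{p:rec} gives the bounds for $l+1$.

Put $k=j+i$, and apply \eqref{e:W} to half patterns $\alpha$ that use a single edge. For these, $\tilde u(\alpha)$ is $0$ or $u_k(\alpha)$. By Lemma~\ref{l:poly},
\[
u_k(\alpha)^2\le W_k^1(\alpha,\alpha)+\varepsilon_k\le C^k .
\]
There are at most $2^{k+1}$ such $\alpha$. The total weight is thus at most $C^k(a_k^{L-3}+e_k)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disp}(2)]
Call an event negligible if its probability is at most $\exp(-\eta\log^3n)$. Cut $w$ into three parts, and use \eqref{e:nC} and part (1). This shows that it is negligible for $w$ to contain a member of a family of paths of total weight at most $n^C\exp(-\eta\log^3n)$. Fix $s<t$ and put $h=t-s+1$. A union bound over $s,t$ is harmless.

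Let $i$ be least with $L^i\ge\log^3n$. Let $j$ be least with $\lambda^j\ge h$ and $2^j\ge L^i$. By Lemma~\ref{l:fast}, it is negligible that $w[s,t]$ crosses a wall of level $j+i+1$. A path that crosses no level-$k$ wall visits at most one level-$k$ junction, so its diameter is at most $3L^k$. This gives the upper bound.

For the lower bound, let $j$ be largest with $\lambda^{j+1}\le h/\log^3n$. We may assume $j\ge2$, since otherwise the bound is trivial. Distinct level-$j$ walls are at distance at least $r_{j-1}$. So a path of smaller diameter lies in the union of one wall and its two end junctions, and this union is congruent to a subset of $J_{j+1}$. By Lemma~\ref{l:poly}, such paths with $h$ cells near the origin have weight at most $n^C\exp(-\delta h\lambda^{-j-1})$. Hence $\diam w[s,t]\ge r_{j-1}$ outside a negligible event.
\end{proof}

\subsection{The end-to-end distance.}\label{s:end}

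It remains to show that the walk does not almost always return close to its starting point. We need places at which it can be reflected.

Among $L-2$ objects in a row, call \textbf{central} those with at least $L/5$ others on each side. A \textbf{column} of a wall is a line of cells perpendicular to its axis. The \textbf{core} columns of a level-$1$ wall are its central columns. Those of a level-$(k+1)$ wall are the core columns of its central sections.

A \textbf{cut} of a through-strand of a double wall is a core column with two properties: the strand meets it only in the two cells next to the axis, and crosses each of its sides exactly once. The cut is \textbf{long} if both cells are used, and \textbf{short} otherwise.

A configuration in a level-$k$ wall is \textbf{tidy} if
\begin{itemize}
\item it has at most one through-strand, and none if the wall is single;
\item its other strands avoid the core columns;
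\item its through-strand, if there is one, has at least $2^k$ cuts.
\end{itemize}

\begin{lem}\label{l:tidy}
The untidy configurations in a level-$k$ wall have total weight at most $\exp(-(L/6)^k)$.
\end{lem}

\begin{proof}
Let $q_k$ be the larger of these weights for the two kinds of wall. At level $1$, an untidy configuration has two through-strands, or crosses a single wall, or has a hairpin with at least $2L/5$ cells. So $q_1\le e^{-L/6}$.

Consider an untidy configuration at level $k+1$. We claim that at least $L/5$ sections contain an untidy level-$k$ wall. If the first condition fails, every section does. If the second fails, at least $L/5$ sections are crossed twice. Suppose that only the third fails. A central section whose walls are all tidy supplies $2^k$ cuts, so there is at most one such section. This proves the claim.

By (I$_k$) we obtain $q_{k+1}\le K_k^{CL}q_k^{L/5}$ with an absolute constant $C$. The lemma follows by induction for large $L$.
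\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disp}(3)]
The upper bound follows from (2). For the lower bound, let $k=k(w)$ be the largest level at which $w$ crosses a wall, and put $h=\lceil\log^3n\rceil$. Outside a negligible event the following hold.
\begin{enumerate}
\item[(a)] $L^k\ge n^\nu(\log n)^{-C}$.
\item[(b)] Every level-$k$ wall not containing an endpoint of $w$ carries a tidy configuration.
\item[(c)] Every crossing of a level-$k$ wall with at least $h$ cuts has a short one among its first $h$.
\end{enumerate}
Item (a) follows from the proof of (2). For (b), the part of $w$ outside the wall consists of at most $2^k+1$ paths. By \eqref{e:nC} these contribute at most $n^{C2^k}$, which is outweighed by Lemma~\ref{l:tidy} at the levels allowed by (a).

For (c), make a short cut long, and reflect the rest of the crossing in the axis. This is a bijection that preserves the set of cuts and the types of the other cuts, and multiplies the weight by $z_c<1$. Hence the crossings whose first $h$ cuts are long have at most $2^{-h}$ of the total weight.

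Let $w$ satisfy (a)--(c). If $w(n)\notin J_k$, then $|w(n)|\ge L^{k-1}$. Suppose that $w(n)\in J_k$. By (b), the level-$k$ walls crossed by $w$ form a closed path of distinct double walls. This path stays in the $3\times3$ grid of $J_{k+1}$, because $w$ crosses no level-$(k+1)$ wall and the double walls inside such a wall form a tree.

By symmetry, say that the last crossing goes from the junction $J$ at $(0,L^k)$ down to $J_k$. The wall above $J$ is not crossed. So the closed path passes $J$ only once, and it arrives through a horizontal wall. Take a short cut among the first $h$ cuts of that crossing. Make it long, and reflect all the later part of $w$ in the horizontal line through $(0,L^k)$.

The later part lies in $J$, $J_k$ and their walls. Its image lies in $J$, the full junction at $(0,2L^k)$ and their walls, hence in $G$. We check that the image avoids the earlier part.
\begin{itemize}
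\item The earlier part never visits $J$, the wall above $J$, or the junction at $(0,2L^k)$ and its walls.
\item In the wall of arrival, the two parts are separated by the cut.
\item In the other two walls of $J$, both the earlier part and the image consist of strands that do not cross the wall. They are attached to opposite ends and avoid the core columns.
\end{itemize}
We thus obtain a self-avoiding walk with $n+1$ steps. Deleting its last step gives an $n$-step walk that ends at distance at least $L^k$ from the origin.

We can recover $w$ from the new walk, given $k$, the deleted step, the wall of arrival and the rank of the cut. So the map is at most $C\log^4n$ to one. It follows that
\[
\mathbb P_n\big[\,|w(n)|\ge n^\nu(\log n)^{-C}\,\big]\ge\eta(\log n)^{-4},
\]
which proves the lower bound.
\end{proof}

\section{Scaling limit of the self-avoiding walks}

Let $\gamma_k$ be a level-$k$ bridge chosen with probability proportional to its weight at $z_c$. Put
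\[
X^k(t)=L^{-k}\gamma_k(\lambda^kt),\qquad t\ge0,
\]
with linear interpolation, and keep $X^k$ constant after the last step. Let $\pi^k$ be the measure that gives mass $\lambda^{-k}$ to each point of $L^{-k}\gamma_k$.

\subsection{The limiting path.}

Let $\Sigma_i$ be the graph formed by the axes of the level-$(k-i)$ double walls of $R_k$, scaled by $L^{-k}$. It does not depend on $k>i$. A \textbf{trail} is a path in $\Sigma_i$ from $(0,0)$ to $(1,0)$ that repeats no edge and does not cross itself. Each interior vertex $V$ of a trail $\tau$ has a type $r(V)\in\{a,b,c,d\}$. Put $x^\tau=\prod_Vx_{r(V)}$, and let $|\tau|$ be the number of these vertices.

A trail in $\Sigma_{i+1}$ refines a unique trail $\tau$ in $\Sigma_i$. By the count in Section 2.3, the refinements of $\tau$ have total weight $a^{L-1}F(x)^\tau$. Hence there is a sequence of random trails $\tau_i$, each refining the previous one, with
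\[
\mathbb P[\tau_i=\tau]=a_*^{-(L-1)i}x_*^\tau .
\]
Given $\tau_i$, its vertices are refined independently.

Define the children of an interior vertex of $\tau_i$ to be the vertices of $\tau_{i+1}$ in its junction and in each wall by which $\tau_i$ arrives at it. This gives a four-type Galton--Watson process with mean matrix $\mathbf M$. The number of children is bounded and is at least two. In each generation the remaining $L-1$ vertices, which lie near the two endpoints, start new families.

To define the limit curve, give each vertex of $\Sigma_i$ the closed square of half-side $L^{-i}/(L-1)$ around it. Give each edge the closed rectangle between two such squares. These are the limiting shapes of the pieces, and they are nested.

The trail $\tau_i$ is a sequence of \textbf{stages}, which are passages through vertices and edges alternately. Each stage is refined into at least two stages. Assign subintervals of $[0,1]$ to the stages by successive equal subdivision. The nested pieces then define a continuous curve $\Gamma:[0,1]\to\mathbb R^2$. Up to reparametrization, it is within $CL^{-i}$ of $\tau_i$. Finally put
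\[
\pi_\tau=\lambda^{-i}\sum_{V\in\tau}m_{r(V)}\delta_V,
\]
where the sum is over the interior vertices of a trail $\tau$ in $\Sigma_i$.

\begin{prp}\label{p:curve}
Almost surely:
\begin{enumerate}
\item[(1)] $\Gamma$ is injective;
\item[(2)] $\pi_{\tau_i}$ converges weakly to a finite measure $\pi$ on $\Gamma$, which has no atoms and charges every subarc;
\item[(3)] $\Gamma$ has Hausdorff dimension $\log\lambda/\log L$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Suppose that $\Gamma(s)=\Gamma(t)$ with $s<t$. For all $i$ beyond some $i_0$, the stages containing $s$ and $t$ are more than six apart, while their pieces intersect. Both pieces are then equal or incident to one vertex $V_i$. So $\tau_i$ passes $V_i$ twice, at stages equal or adjacent to those of $s$ and $t$.

At each depth between $i_0$ and $i$, these two passages belong to different stages in the same piece. That piece is thus a vertex of type $c$. Hence some vertex has arbitrarily long lines of descent consisting only of type $c$. The expected number of such lines of length $l$ is $\mathbf M_{cc}^{\,l}$, and $\mathbf M_{cc}<1/2$ by Proposition~\ref{p:T}. The event therefore has probability zero.

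(2), (3) For $V\in\tau_i$, sum $\lambda^{-l}m_{r(V')}$ over the descendants $V'$ of $V$ after $l$ generations. This is an $L^2$-bounded martingale. Its limit $Y_V$ is almost surely positive, because the offspring numbers are bounded and extinction is impossible \cite[Section V.6]{AN}.

All descendants of $V$ lie within $CL^{-i}$ of $V$. The families that start after generation $i$ lie within $CL^{-i}$ of the endpoints, and their total mass is $O(\lambda^{-i})$ in $L^2$. It follows that $\pi_{\tau_i}$ converges to a measure $\pi$, in which the family of $V$ has mass $\lambda^{-i}Y_V$. Every subarc contains a whole family, so it has positive mass.

We have $\mathbb E|\tau_i|\le C\lambda^i$. Covering $\Gamma$ by its pieces gives the upper bound on the dimension. Moreover,
\[
\mathbb E\big[(\pi\otimes\pi)\{(\xi,\xi'):|\xi-\xi'|\le L^{-i}\}\big]\le C\lambda^i\lambda^{-2i}.
\]
So $\pi$ has finite $q$-energy for every $q<\log\lambda/\log L$. This gives the lower bound and the absence of atoms.
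\end{proof}

Let $X$ be the curve $\Gamma$ parametrized by $\pi$, and kept constant after it reaches $(1,0)$.

\subsection{The scaling limit.}

We say that $\gamma_k$ \textbf{follows} a trail $\tau$ in $\Sigma_i$ if the level-$(k-i)$ walls that it crosses, listed in order, are the edges of $\tau$. In that case $X^k$ is within $CL^{-i}$ of $\tau$, up to reparametrization.

\begin{prp}\label{p:follow}
Let $f\ge0$ be bounded and Lipschitz. For all large $i$ and every trail $\tau$ in $\Sigma_i$, every limit point as $k\to\infty$ of
\[
\mathbb E\big[e^{-\int f\,d\pi^k};\ \gamma_k\text{ follows }\tau\big]
\]
has the form
\[
\mathbb P[\tau_i=\tau]\,\exp\Big(-\int f\,d\pi_\tau+O\big(\lambda^{-i}(1+|\tau|L^{-i})\big)\Big).
\]
The implied constant depends only on $f$ and $L$, and the error vanishes if $f=0$.
\end{prp}

\begin{proof}
Put $j=k-i$. By monotonicity we may replace $f$, on each level-$j$ piece $P$, by its supremum or its infimum $f_P$. This amounts to using the weight $z_P=z_c\exp(-f_P\lambda^{-k})$ in $P$. For large $i$, Proposition~\ref{p:lin} applies to every $z_P$ at level $j$.

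The event prescribes the component $W^1$ in the walls of $\tau$ and the component $W^0$ in the others. Replace these by $u\otimes u$ and $v\otimes v$, each at its own value of $z$. By \eqref{e:crude} the error is $O(e_j)$, which is negligible compared with $\beta_k$. What remains is a product over the junctions, in which unvisited junctions contribute $1$.

At a visited junction $V$, the values $\log z_P$ of the junction and its walls differ by $O(L^{-i}\lambda^{-k})$. The entries of $S^{1/2}u$, of $v$ and of the junction vector are polynomials in $z$ with non-negative coefficients. So the junction capped with $S^{1/2}u$ and $v$ has a weight between those for the smallest and the largest of these $z_P$. By Proposition~\ref{p:lin}, the contribution of an interior vertex $V$ is therefore
\[
x_{*,r(V)}\exp\big(-f(V)m_{r(V)}\lambda^{-i}+O(L^{-i}\lambda^{-i})+o(1)\big).
\]
In the same way, the two end junctions together contribute $\sigma_j(z_c)\exp(O(\lambda^{-i}))$. Finally, $\sigma_j(z_c)/\beta_k(z_c)\to a_*^{-(L-1)i}$.
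\end{proof}

\begin{thm}\label{t:limit}
Let $L$ be sufficiently large. As $k\to\infty$, $X^k$ converges in law to $X$ for the uniform metric. Almost surely, $X$ is self-avoiding until it reaches $(1,0)$, and its path has Hausdorff dimension $\log\lambda/\log L=1/\nu>1$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:follow} with $f=0$, the bridge follows some trail in $\Sigma_i$ with probability tending to one. Let $g$ be a bounded Lipschitz function on curves modulo reparametrization. Sum Proposition~\ref{p:follow} over trails, let $k\to\infty$, and then let $i\to\infty$. Since $\lambda^{-i}|\tau_i|$ is tight, we obtain
\[
\mathbb E\big[g(X^k)e^{-\int f\,d\pi^k}\big]\longrightarrow\mathbb E\big[g(\Gamma)e^{-\int f\,d\pi}\big].
\]
Thus the unparametrized curve and its occupation measure converge jointly in law to $(\Gamma,\pi)$. By Skorokhod's representation we may assume that they converge almost surely.

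Choose increasing maps $\theta_k$ from $[0,1]$ onto the time intervals of the $X^k$ such that $X^k\circ\theta_k\to\Gamma$ uniformly. Every limit point of the measures $d\theta_k$ is mapped to $\pi$ by $\Gamma$. Since $\Gamma$ is injective, $d\theta_k$ converges to the measure with distribution function $\theta(t)=\pi(\Gamma[0,t])$.

By Proposition~\ref{p:curve}, $\theta$ is continuous and strictly increasing. Hence $\theta_k\to\theta$ uniformly, and $X^k\to\Gamma\circ\theta^{-1}=X$ uniformly. The remaining assertions are contained in Proposition~\ref{p:curve}.
\end{proof}

\section{Conclusion}

On the carpets considered here, the critical self-avoiding walk keeps to the network of double walls at large scales. This reduces a renormalization problem with unboundedly many variables to the polynomial map \eqref{e:F}. From that map we obtained the displacement exponent of the uniform walk, and a self-avoiding scaling limit of dimension greater than one for the critical bridge.

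We have not computed how large $L$ must be, and the proof does not cover the standard carpet $L=3$. The map \eqref{e:F} makes sense for $L=3$ as well, and it is natural to ask whether it also gives the exponent there. We have also used the fact that the origin lies in a full junction at every level. A walk started at the corner of a one-quadrant carpet must cross single walls at every scale, and it may behave differently.

\end{document}
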